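\documentclass{article}

\usepackage{a4wide}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\OWLQL}{\textsl{OWL\,2\,QL}}
\newcommand{\q}{{\boldsymbol q}}
\newcommand{\pq}{{\boldsymbol p}}
\newcommand{\Q}{{\boldsymbol Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\NDL}{\mathrm{NDL}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\sig}{\mathsf{sig}}

\begin{document}

\title{The Size of Query Rewritings over a Fixed Ontology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the size of rewritings of conjunctive queries when the ontology is fixed, a problem left open by Kikot, Kontchakov, Podolskii and Zakharyaschev. For \OWLQL{}, the known exponential lower bounds disappear: over any fixed ontology, all conjunctive queries have polynomial-size positive existential rewritings, without extra constants or assumptions on the data. More generally, for every query and \OWLQL{} ontology, the minimal sizes of positive existential, nonrecursive datalog and first-order rewritings are determined, up to a polynomial, by the circuit complexity of one Boolean function. The polynomial bound extends to every first-order rewritable ontology that is frontier-guarded or consists of single-head rules of arity~2. In arity~3, the rewritings over a fixed first-order rewritable ontology can outgrow any given computable function.
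\end{abstract}


\section{Introduction}

This paper is about the cost of rewriting conjunctive queries (CQs) over an ontology that stays the same while the queries vary. Ontologies are finite sets of tuple-generating dependencies (tgds)
\begin{equation}\label{tgd}
\forall \vec{x}\,\vec{y}\, \bigl(\varphi(\vec{x},\vec{y}) \to \exists \vec{z}\, \psi(\vec{x},\vec{z})\bigr).
\end{equation}
In ontology-based data access (OBDA), a CQ $\q$ and an ontology $\T$ are compiled into a first-order (FO) query that returns the certain answers when evaluated directly over the data. The preferred targets are positive existential (PE) formulas and nonrecursive datalog (NDL) programs. An ontology is \emph{FO-rewritable} if this can be done for every CQ. The languages \textsl{DL-Lite}~\cite{CDLLR07} and \OWLQL{}, as well as linear and sticky tgds~\cite{CGP12}, guarantee FO-rewritability.

Rewritings can be very long. Kikot, Kontchakov, Podolskii and Zakharyaschev proved exponential lower bounds for PE- and NDL-rewritings in \OWLQL{}~\cite{KKPZ12}. They then showed that such bounds hold already for ontologies of depth~2, and that PE-rewritings are superpolynomial for depth~1~\cite{KKPZ14}. The worst case is now classified by ontology depth and query shape~\cite{BKKPZ18}. In all of these lower bounds, however, the ontology grows with the query, whereas the users of an OBDA system pose many queries over one ontology. The size of rewritings over a \emph{fixed} ontology was posed as an open problem in~\cite{KKPZ14}.

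Two later papers come close to this problem. Bienvenu et al.~\cite{BKKPRZ17} found a fixed \OWLQL{} ontology and a family of CQs whose FO-rewritings cannot be computed in polynomial time unless $\mathrm{P}=\mathrm{NP}$, although polynomial-size FO-rewritings exist. This leaves PE- and NDL-rewritings open. Ostropolski-Nalewaja et al.~\cite{OMCR22} considered rewritings into unions of CQs over arbitrary fixed FO-rewritable sets of single-head tgds. They proved that in arity~2 each disjunct has linear size (there can still be exponentially many disjuncts). For every $K$, they also gave an ontology of higher arity that requires $K$-fold exponential disjuncts.

We solve the problem for \OWLQL{} and then for FO-rewritable ontologies in general. Let $n=|\q|$, and let $k$ be the number of answer variables plus the sum of the arities of the predicates in $\T$ and $\q$. For a fixed $\T$ we have $k=O(n)$, and $k=O(1)$ if $\q$ is in the signature of $\T$ and has a bounded number of answer variables. Our results are as follows:
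\begin{enumerate}\itemsep=0pt
\item[(\emph{i})] for every CQ and \OWLQL{} ontology, the minimal sizes of PE-, NDL- and FO-rewritings coincide, up to a polynomial in $|\T|+n$, with the monotone formula, monotone circuit and formula size of one Boolean function;
\item[(\emph{ii})] every CQ and \OWLQL{} ontology with $s$ predicates have a PE-rewriting of size $O(2^s)+(|\T|+n)^{O(1)}$;
\item[(\emph{iii})] over any fixed \OWLQL{} ontology, all CQs have PE-rewritings of size $O(kn\log^2 n)$, and of size $O(kn)$ if the ontology has finite depth;
\item[(\emph{iv})] the bound $O(kn\log^2 n)$ holds for \emph{every} fixed FO-rewritable ontology that consists of single-head tgds of arity~2 or is frontier-guarded;
\item[(\emph{v})] for every computable $F$, there is a fixed FO-rewritable ontology of single-head tgds of arity~3 over which some CQs of size $O(n)$ have no FO- or NDL-rewriting of size $\le F(n)$.
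\end{enumerate}

Our starting point is the result of Gottlob and Schwentick~\cite{GS12,GKKPSZ14} that rewritings become polynomial if all data instances contain two special constants, which are used to guess a derivation bit by bit. An FO-formula can do without the constants by asking for two distinct individuals. A positive formula cannot, and the lower bounds above exploit this: they use data with a single individual. We show that such data is the only obstacle. We represent the two truth values by a tuple of individuals and its cyclic shift. The two tuples coincide only if all their components are equal, and we choose the components so that, in this case, they form a single-individual instance that already entails the query. This gives (\emph{i}) and (\emph{ii}). For (\emph{iii}) and (\emph{iv}), we also prove that FO-rewritability forces derivations of linear length. For (\emph{v}), we make query rewriting simulate a machine that halts from every configuration.

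As in~\cite{KKPZ14,BKKPRZ17}, rewritings may contain equality, and our construction relies on it. Short rewritings are not always easy to find or to evaluate. We shall see that, for a fixed \OWLQL{} ontology, the difficulty of finding them lies in a constant number of bits per query. In the case of finite depth, they can be evaluated in polynomial time when $k$ and the treewidth of the CQ are bounded.


\section{Derivations and Rewritings with Advice}\label{sec:advice}

In a tgd~\eqref{tgd}, the \emph{body} $\varphi$ and the \emph{head} $\psi$ are nonempty conjunctions of atoms without constants or equality. The \emph{frontier} $\vec{x}$ consists of the variables they share. The tgd is \emph{existential} if $\vec{z}$ is nonempty, \emph{linear} if $\varphi$ is an atom, and \emph{single-head} if $\psi$ is an atom. Arities are positive and bounded by a constant, on which $O(\cdot)$ may depend. Following~\cite{KKPZ14}, we represent \emph{\OWLQL{} ontologies} by linear tgds with unary and binary predicates and at most two variables in the head. We omit disjointness constraints, which only add a disjunct of polynomial size to a rewriting.

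A \emph{data instance} $\A$ is a finite nonempty set of ground atoms, with arbitrary predicates; $\ind(\A)$ is the set of its individuals. A \emph{CQ} $\q(\vec{x})$ is an existentially quantified nonempty conjunction of atoms, without constants or equality, in which all the answer variables $\vec{x}$ occur. We call $\Q=(\T,\q)$ an \emph{ontology-mediated query} (OMQ) and denote the set of its predicates by $\sig(\Q)$. A tuple $\vec{a}\subseteq\ind(\A)$ is a \emph{certain answer} if $\T,\A\models\q(\vec{a})$. Certain answers depend only on the $\sig(\Q)$-atoms of $\A$ and are preserved under homomorphisms of data instances.

An \emph{FO-rewriting} of $\Q$ is an FO-formula $\q'(\vec{x})$, with equality but without constants, such that
\begin{equation}\label{rew}
\T,\A\models\q(\vec{a}) \quad\text{iff}\quad \A\models\q'(\vec{a}),\qquad\text{for all $\A$ and $\vec{a}\subseteq\ind(\A)$},
\end{equation}
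where the quantifiers of $\q'$ range over $\ind(\A)$. It is a \emph{PE-rewriting} if it is built from atoms and equalities using $\land$, $\lor$ and $\exists$. An \emph{NDL-rewriting} is a nonrecursive datalog query without constants that satisfies~\eqref{rew}. The size $|\cdot|$ of an expression is its number of symbols. We write $\FO(\Q)$, $\PE(\Q)$ and $\NDL(\Q)$ for the minimal sizes of the three kinds of rewritings. PE-rewritings translate into NDL-rewritings with polynomial overhead.

The \emph{chase} $\C_{\T,\A}$ is the least set of atoms that contains $\A$ and has the following property: if it satisfies $\exists\vec{y}\,\varphi(\vec{t},\vec{y})$, for a tgd $\tau\in\T$ of the form~\eqref{tgd}, then it contains the atoms of $\psi(\vec{t},\vec{z})$ with each $z\in\vec{z}$ replaced by the Skolem term, or \emph{null}, $z_\tau(\vec{t})$. A \emph{derivation} of $\q(\vec{a})$ from $\A$ is a finite sequence of tgd applications, each using fresh nulls, that turns $\A$ into a set of atoms satisfying $\q(\vec{a})$. The conditions $\T,\A\models\q(\vec{a})$ and $\C_{\T,\A}\models\q(\vec{a})$ are both equivalent to the existence of a derivation~\cite{AHV95}. Let $\delta(\Q)\le\infty$ be the least $m\ge1$ such that every certain answer, over every data instance, has a derivation of length $\le m$. The next lemma is standard.

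\begin{lemma}\label{bounded}
The following are equivalent\textup{:} \textup{(}a\textup{)} $\Q$ has an FO-rewriting\textup{;} \textup{(}b\textup{)} $\Q$ has a PE-rewriting\textup{;} \textup{(}c\textup{)} there is $e$ such that every certain answer over any $\A$ is a certain answer over a subset of $\A$ with at most $e$ atoms\textup{;} \textup{(}d\textup{)} $\delta(\Q)<\infty$.
\end{lemma}
\begin{proof}
Rossman's homomorphism preservation theorem~\cite{Rossman08} gives (\emph{a})$\Leftrightarrow$(\emph{b}). Each of (\emph{b}) and (\emph{d}) implies (\emph{c}), because a PE-formula or a derivation of bounded length uses boundedly many data atoms. Conversely, (\emph{c}) implies both, as there are finitely many $\sig(\Q)$-instances with at most $e$ atoms up to isomorphism.
\end{proof}

A \emph{rewriting with advice} is a formula $\exists\vec{b}\,\theta(\vec{x},\vec{b})$ satisfying~\eqref{rew}, where the \emph{advice variables} $\vec{b}$ range over $\{0,1\}$ and $\theta$ is built from $\sig(\Q)$-atoms, equalities and literals $b$, $\neg b$ using $\land$, $\lor$ and $\exists$. The following construction is essentially that of~\cite{GS12,GKKPSZ14}; we add a routing network to make it quasi-linear.

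\begin{theorem}\label{advice}
If $\delta(\Q)\le m$ and $N=m|\T|+|\q|$, then $\Q$ has a rewriting with advice of size $O(N\log^2N)$. It can be constructed in time polynomial in $N$.
\end{theorem}
\begin{proof}
Assume $\T\neq\emptyset$ and let $\ell=\lceil\log_2(N+1)\rceil$. A \emph{code} is a pair $(c,j)$ of an individual and an $\ell$-bit number; it is stored in one individual variable and $\ell$ advice variables. The code $(c,0)$ stands for $c$, and the codes with $j>0$ serve as nulls. Give the predicates of $\Q$ distinct positive numbers. A \emph{record} consists of an $\ell$-bit predicate number, an $\ell$-bit \emph{stamp} and as many codes as the maximal arity. It is \emph{blank} if the predicate number is 0. It \emph{holds} an atom if it contains the number of its predicate and its initial codes are the arguments. Equality of two codes or records, and comparison of a stamp with a given number, are expressible by formulas of size $O(\ell)$.

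For each pair $(i,\tau)$ with $1\le i\le m$ and $\tau\in\T$, take a code for every variable of $\tau$, a \emph{premise record} for every body atom and a \emph{conclusion record} for every head atom. Take also a code for every variable of $\q$, namely $(x,0)$ for an answer variable $x$, and a premise record for every atom of $\q$. We read all these atoms with codes in place of variables. A body or query atom is \emph{available at $i$} if
\begin{itemize}\itemsep=0pt
\item[--] all its codes have number 0 and the atom formed by their individuals is in the data, or
\item[--] its premise record holds it and has a stamp smaller than $i$.
\end{itemize}
Assign distinct positive numbers to the triples $(i,\tau,z)$ with $z$ an existential variable of $\tau$. Our formula states that the codes and records can be chosen so that:
\begin{enumerate}\itemsep=0pt
\item[(A)] for each $(i,\tau)$, either all its conclusion records are blank or the pair is \emph{active}: its body atoms are available at $i$, its conclusion records hold the head atoms and have stamp $i$, and the code of each existential variable $z$ has the number assigned to $(i,\tau,z)$;
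\item[(B)] all atoms of $\q$ are available at $m+1$;
\item[(C)] every premise record equals some conclusion record.
\end{enumerate}
Suppose (A)--(C) hold. An atom available at $i$ is then a data atom or a head atom of an active pair $(i',\tau')$ with $i'<i$. By induction on $i$, the nulls in such an atom have numbers assigned to triples with first component $<i$. So the nulls introduced by each active pair are fresh, and the active pairs, ordered by $i$, form a derivation of the query. Conversely, given a derivation of length $\le m$, we activate $(i,\tau)$ just in case its $i$th step applies $\tau$. Premise records that are not needed copy an arbitrary conclusion record.

Conditions (A) and (B) have size $O(N\ell)$. For (C), we use a generalised connection network~\cite{Thompson78}. This is an efficiently constructible directed acyclic graph with $N$ sources, $N$ sinks and $O(N\log N)$ edges that has the following property. For any map $g$ from sinks to sources, every non-source vertex can select a predecessor so that the selections lead from each sink $o$ to $g(o)$. Put the conclusion records at the sources, with repetitions if necessary, the premise records at distinct sinks, and fresh records at all other vertices. Then (C) holds iff the fresh records can be chosen so that the record at each non-source vertex equals the record at one of its predecessors. This condition has size $O(N\log N\cdot\ell)$.
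\end{proof}


\section{Primitive Evaluation Functions and Elimination of Advice}\label{sec:elim}

For $\alpha\subseteq\sig(\Q)$, let
\begin{equation*}
\A_\alpha \ =\ \{\,S(a,\dots,a)\mid S\in\alpha\,\}\ \cup\ \{D(a)\},
\end{equation*}
where $D\notin\sig(\Q)$ only serves to make $\A_\alpha$ nonempty. The \emph{primitive evaluation function} of $\Q$~\cite{BKKPZ18} is defined by
\begin{equation*}
f_\Q(\alpha)=1\quad\text{iff}\quad \T,\A_\alpha\models\q(a,\dots,a).
\end{equation*}
It is a nonconstant monotone Boolean function with a variable $p_S$ for each $S\in\sig(\Q)$. Denote by $L(f)$, $L_+(f)$ and $C_+(f)$ the minimal sizes of formulas, monotone formulas and monotone circuits computing $f$. Over $\A_\alpha$, the quantifiers of a rewriting can be dropped and all its equalities are true. Thus, as observed in~\cite{KKPZ12,KKPZ14,BKKPZ18},
\begin{equation}\label{lower}
\PE(\Q)=\Omega(L_+(f_\Q)),\qquad \NDL(\Q)=\Omega(C_+(f_\Q)),\qquad \FO(\Q)=\Omega(L(f_\Q)).
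\end{equation}
The main result of this section is a converse. Recall that $k$ is the number of answer variables plus the sum of the arities of the predicates in $\sig(\Q)$.

\begin{theorem}\label{elim}
If $\Q$ has a rewriting with advice of size $M$, then
\begin{align*}
\PE(\Q) &= O\bigl(L_+(f_\Q)+kM\bigr),\\
\NDL(\Q) &= O\bigl(k\cdot C_+(f_\Q)+k^2M^2\bigr),\\
\FO(\Q) &= O\bigl(L(f_\Q)+M\bigr).
\end{align*}
\end{theorem}
\begin{proof}
Let $\exists\vec{b}\,\theta(\vec{x},\vec{b})$ be the rewriting with advice and $\chi$ a monotone formula computing $f_\Q$. For each $S\in\sig(\Q)$, take a tuple $\vec{z}_S$ of fresh variables whose length is the arity of $S$, and let $\vec{z}$ be the concatenation of these tuples. Set
\begin{equation*}
\vec{u}=(u_1,\dots,u_k)=(\vec{x},\vec{z}),\qquad \vec{v}=(u_2,\dots,u_k,u_1).
\end{equation*}
For each $b\in\vec{b}$, take a $k$-tuple $\vec{w}_b$ of fresh variables. Let $\chi^*$ be $\chi$ with each $p_S$ replaced by $S(\vec{z}_S)$. Let $\theta^*$ be $\theta$ with each positive literal $b$ replaced by $\vec{w}_b=\vec{u}$ and each negative literal $\neg b$ by $\vec{w}_b=\vec{v}$, where tuples are compared componentwise. The PE-formula
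\begin{equation}\label{main}
\q'(\vec{x})\ =\ \exists\vec{z}\ \bigl(\chi^*\ \land\ \exists(\vec{w}_b)_{b\in\vec{b}}\ \theta^*\bigr)
\end{equation}
has size $O(|\chi|+kM)$. We claim that it satisfies~\eqref{rew}.

\smallskip
\noindent$(\Rightarrow)$ Suppose $\T,\A\models\q(\vec{a})$. Let $\alpha$ be the set of predicates in $\sig(\Q)$ that occur in $\A$. The constant map is a homomorphism from the $\sig(\Q)$-part of $\A$ to $\A_\alpha$, and so $f_\Q(\alpha)=1$. Assign to $\vec{z}_S$ the arguments of some $S$-atom of $\A$ if $S\in\alpha$, and arbitrary individuals otherwise. Then $\chi^*$ is true. Now take advice values that make $\theta$ true at $\vec{a}$. Give $\vec{w}_b$ the value of $\vec{u}$ if $b=1$ and the value of $\vec{v}$ if $b=0$. Every true literal has been replaced by a true formula. As $\theta$ is monotone in its literals, $\theta^*$ is true, whether or not $\vec{u}$ and $\vec{v}$ have the same value.

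\smallskip
\noindent$(\Leftarrow)$ Suppose $\A\models\q'(\vec{a})$, and fix witnessing values of $\vec{z}$ and the $\vec{w}_b$.

If $\vec{u}\ne\vec{v}$, set $b=1$ iff $\vec{w}_b=\vec{u}$. Then $\vec{w}_b=\vec{v}$ implies $b=0$, and so every literal whose replacement is true is itself true. Hence $\theta$ is true and $\T,\A\models\q(\vec{a})$.

If $\vec{u}=\vec{v}$, then all components of $\vec{u}$ equal the same individual $c$. In particular, $\vec{a}=(c,\dots,c)$. As $\chi^*$ is true, we have $f_\Q(\alpha)=1$ for $\alpha=\{S\in\sig(\Q)\mid S(c,\dots,c)\in\A\}$. The map $a\mapsto c$ sends the $\sig(\Q)$-part of $\A_\alpha$ into $\A$, and so $\T,\A\models\q(\vec{a})$.

\smallskip
For NDL, we use~\eqref{main} with a monotone circuit in place of $\chi$. Introduce a predicate with arguments $\vec{z}$ for each gate, and a predicate for each subformula of $\theta^*$, whose arguments are its free variables. Define them by the obvious clauses, made safe by a unary predicate that collects the individuals in $\sig(\Q)$-atoms. The program has the stated size. It evaluates~\eqref{main} over the $\sig(\Q)$-part of the data, and returns nothing if that part is empty.

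For FO, the formula distinguishes two cases. If there is just one individual, it evaluates a Boolean formula for $f_\Q$. Otherwise, it picks two distinct individuals and uses them as truth values in $\theta$.
\end{proof}

\begin{example}\em
Let $\T=\{A(x)\to\exists y\,(R(x,y)\land R(y,x))\}$, and let $\q$ be the Boolean CQ with an atom $R(y_i,y_j)$ for each edge $(i,j)$ of a graph $G$. Let $b_i=1$ mean that the $i$th variable is mapped to the null attached to the individual $y_i$. We obtain a rewriting with advice by replacing each $R(y_i,y_j)$ with
\begin{equation*}
\bigl(\neg b_i\land\neg b_j\land R(y_i,y_j)\bigr)\ \lor\ \bigl(((b_i\land\neg b_j)\lor(\neg b_i\land b_j))\land (y_i=y_j)\land A(y_i)\bigr).
\end{equation*}
Here $\vec{u}=(z_1,z_2,z_3)$ and $\vec{v}=(z_2,z_3,z_1)$. The formula $\chi^*$ is $A(z_1)\lor R(z_2,z_3)$ if $G$ is bipartite, and $R(z_2,z_3)$ otherwise. Suppose $G$ is a triangle. Over $\{A(a)\}$, the replacements of all literals are true and $\theta^*$ wrongly accepts, but $\chi^*$ rejects. Over $\{A(a),R(c,d)\}$, the formula $\chi^*$ can be made true, but only with $z_2\ne z_3$. Then the advice is consistent and $\theta^*$ rejects.
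\end{example}

The size of $\q$ has little effect on the complexity of $f_\Q$:

\begin{corollary}\label{general}
If $\T$ has $s$ predicates, then $L_+(f_\Q)=O(2^s+k)$. If, in addition, $\delta(\Q)\le m$ and $N=m|\T|+|\q|$, then $\PE(\Q)=O(2^s+kN\log^2N)$.
\end{corollary}
\begin{proof}
A predicate of $\q$ that does not occur in $\T$ must belong to $\alpha$ whenever $f_\Q(\alpha)=1$. So $f_\Q$ is the conjunction of at most $k$ variables and a monotone function $g$ of $s$ variables. The identity $g=g|_{p=0}\lor(p\land g|_{p=1})$ gives a monotone formula of size $O(2^s)$ for $g$. The second claim follows by Theorems~\ref{advice} and~\ref{elim}.
\end{proof}


\section{Rewritings over \OWLQL{} Ontologies}\label{sec:ql}

\OWLQL{} has the \emph{polynomial witness property}: $\delta(\Q)\le|\Q|^{O(1)}$ for all OMQs with \OWLQL{} ontologies~\cite{GS12,GKKPSZ14}. Together with~\eqref{lower} and Theorems~\ref{advice} and~\ref{elim}, this determines the size of rewritings for each individual OMQ.

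\begin{theorem}\label{exact}
For all OMQs $\Q$ with \OWLQL{} ontologies,
\begin{alignat*}{2}
\Omega(L_+(f_\Q)) &\ \le\ \PE(\Q) &&\ \le\ O(L_+(f_\Q))+|\Q|^{O(1)},\\
\Omega(C_+(f_\Q)) &\ \le\ \NDL(\Q) &&\ \le\ O(k\cdot C_+(f_\Q))+|\Q|^{O(1)},\\
\Omega(L(f_\Q)) &\ \le\ \FO(\Q) &&\ \le\ O(L(f_\Q))+|\Q|^{O(1)}.
\end{alignat*}
\end{theorem}

Thus, the method of~\cite{KKPZ12,KKPZ14} is complete: every superpolynomial lower bound for rewritings in \OWLQL{} already holds over single-individual data. Corollary~\ref{general} now answers the question about fixed ontologies, and also about ontologies in a fixed signature.

\begin{theorem}\label{signature}
Every OMQ $\Q$ whose \OWLQL{} ontology has $s$ predicates has a PE-rewriting of size $O(2^s)+|\Q|^{O(1)}$. In particular, PE- and NDL-rewritings are polynomial whenever $s=O(\log|\Q|)$.
\end{theorem}

By the lower bounds of~\cite{KKPZ14}, the term $2^s$ cannot be replaced by $2^{s^{o(1)}}$.

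For a fixed $\T$, the rewriting can be constructed in polynomial time from $2^s=O(1)$ values of $f_\Q$. Conversely, these values can be read off any FO-rewriting in polynomial time. So PE-rewritings over $\T$ are computable in polynomial time iff FO-rewritings are, and this happens iff CQ answering over $\T$ and single-individual data is tractable. For the ontology of~\cite{BKKPRZ17}, the latter problem is NP-hard.

For shallow ontologies, we can do better. Say that $\T$ has \emph{finite depth} if the nesting of nulls in $\C_{\T,\A}$ is bounded independently of $\A$.

\begin{theorem}\label{finite}
Over a fixed \OWLQL{} ontology $\T$ of finite depth, every CQ $\q$ of treewidth $t$ has a PE-rewriting of size $O(k|\q|)$ with $O(k(t+1))$ variables.
\end{theorem}
\begin{proof}
The existential tgds of $\T$ have at most one frontier variable. So there is a finite set $W$ of Skolem terms in at most one variable, including the identity, such that every term of every chase is $w(a)$, for some $w\in W$ and individual $a$. By linearity, $S(w(a),w'(a'))\in\C_{\T,\A}$ iff this atom is in $\C_{\T,\{\gamma\}}$ for some $\gamma\in\A$. The latter depends only on the predicate of $\gamma$ and on the equalities between $a$, $a'$ and the arguments of $\gamma$, and it is preserved when more of them become equal. Hence the condition is expressed by a PE-formula $S_{w,w'}(a,a')$ of constant size. Atoms of other arities are treated in the same way.

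For each variable $y$ of $\q$, use $O(1)$ advice variables to encode some $w_y\in W$, which is the identity for answer variables. Replacing each atom $S(y,y')$ of $\q$ with
\begin{equation*}
\bigvee_{w,w'\in W}\bigl((w_y=w)\land(w_{y'}=w')\land S_{w,w'}(y,y')\bigr)
\end{equation*}
gives a rewriting with advice of size $O(|\q|)$. By Corollary~\ref{general}, formula~\eqref{main} has size $O(k|\q|)$. Its second conjunct has the same shape as $\q$: each variable has become a block of $O(k)$ variables, and each atom has become a formula with $O(1)$ bound variables whose free variables lie in $\vec{u}$ and in the blocks of its arguments. We can therefore move the quantifiers inwards along a tree decomposition of $\q$ and reuse $t+1$ blocks.
\end{proof}

Formulas with a bounded number of variables can be evaluated in polynomial time, and so these rewritings are tractable for bounded $k$ and $t$. In contrast, if the ontology varies, even path-shaped CQs and ontologies of depth~2 require superpolynomial PE-rewritings~\cite{BKKPZ18}.


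\section{Rewritings over Ontologies of Arity 2}\label{sec:two}

We now drop linearity and assume only that rewritings exist. Call an ontology \emph{forest-like} if
\begin{itemize}\itemsep=0pt
\item[--] each of its existential tgds has at most one frontier variable (its other tgds are arbitrary), or
\item[--] it is \emph{frontier-guarded}~\cite{BLMS11}: each of its tgds has a body atom that contains the frontier.
\end{itemize}
The first case covers \OWLQL{}, the description logic $\mathcal{ELHI}$ and all sets of single-head tgds of arity~2.

Fix a forest-like FO-rewritable $\T$. Consider the atomic CQs $S(\vec{x})$ in its signature $\sig(\T)$, and the bodies of its tgds viewed as CQs whose answer variables are the frontier. By Lemma~\ref{bounded}, there is a constant $c\ge 1$ such that every certain answer to one of these CQs has a derivation of length $\le c$ and follows from at most $c$ data atoms. Our aim is to show that $\delta(\T,\q)=O(|\q|)$ for all CQs $\q$.

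Let $\A$ be a data instance and $\C=\C_{\T,\A}$. A \emph{node} is a pair $\nu=(\tau,\vec{t})$ such that $\tau\in\T$ is existential and its body holds in $\C$ with the frontier mapped to $\vec{t}$. The node \emph{creates} the nulls $z_\tau(\vec{t})$. Its \emph{terms}, listed in a tuple $\vec{s}_\nu$, are its \emph{frontier} $\vec{t}$ followed by these nulls. We denote by $H_\nu$ the set of head atoms it contributes to $\C$.

If $\vec{t}$ contains a null, then there is a node that creates one of the nulls in $\vec{t}$ and has all of $\vec{t}$ among its terms. This is trivial if $|\vec{t}|=1$. In the frontier-guarded case, it holds for every set of terms that contains a null and lies within one atom of $\C$. Indeed, either the set contains a null created together with that atom, or it lies within the guard used to derive the atom, and we apply induction. Such a node is unique, for otherwise each of two nodes would have a null of the other in its frontier. We call it the \emph{parent} of $\nu$. The nodes thus form a forest, in which the frontier of a child consists of terms of its parent. It follows that
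\begin{itemize}
\item[$(*)$] a null occurs only in nodes of the subtree of its creator; and if a term of a node $\lambda$ in the subtree of $\nu$ is not created in that subtree, then it is in the frontier of every node on the path from $\nu$ to $\lambda$.
\end{itemize}
For a finite set $X$ of nodes, let $\A_X=\A\cup\bigcup_{\nu\in X}H_\nu$. We view $\A_X$ as a data instance in which the nulls are individuals. The set $X$ is \emph{closed} if it contains the parents of its members. We write $\A_\nu$ for $\A_X$ when $X$ consists of $\nu$ and its ancestors.

\begin{lemma}\label{restart}
Let $X$ be finite and closed.

\textup{(}i\textup{)} For any CQ $\pq$ and terms $\vec{t}$ of $\A_X$, we have $\C\models\pq(\vec{t})$ iff $\T,\A_X\models\pq(\vec{t})$.

\textup{(}ii\textup{)} If there is a homomorphism $h\colon\q(\vec{a})\to\C$ whose values are terms of $\A_X$, then $\q(\vec{a})$ has a derivation from $\A$ of length at most $(c+1)|X|+c|\q|$.
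\end{lemma}
\begin{proof}
(\emph{i}) One direction holds because $\C$ is a model of $\T$ containing $\A_X$. For the other, take any model of $\T$ and $\A_X$ and map $\C$ into it by following the chase. Send the terms of $\A_X$ to their interpretations; this respects the nodes in $X$, as the model satisfies their head atoms. Since $X$ is closed, no other node creates a term of $\A_X$. The nulls of such a node can therefore be sent to the witnesses provided by its tgd.

(\emph{ii}) List $X$ so that parents precede children, and suppose we have derived $\A_{X'}$ for an initial segment $X'$. The frontier of the next node $\nu$ consists of terms of $\A_{X'}$. By (\emph{i}), the body of its tgd is entailed by $\T$ and $\A_{X'}$, and so can be derived in at most $c$ steps. One more step adds $H_\nu$. In the same way, each atom of $h(\q)$ is in $\A$ or can be derived from $\A_X$ in at most $c$ steps.
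\end{proof}

The \emph{type} of a node $\nu$ consists of its tgd and the set of isomorphism types of the pairs $(\B,\vec{s}_\nu)$, where $\B\subseteq\A_\nu$ is a possibly empty set of at most $c$ atoms in $\sig(\T)$. The number of types is bounded by a constant that depends only on $\T$.

\begin{lemma}\label{regular}
Suppose $\nu$ and $\mu$ have the same type. Then there are a map $\lambda\mapsto\lambda^*$ from the subtree of $\nu$ to the subtree of $\mu$ and a map $g$ on the terms of the former subtree such that $\nu^*=\mu$, the map $\cdot^*$ preserves tgds and the parent relation, and $g(\vec{s}_\lambda)=\vec{s}_{\lambda^*}$ for all $\lambda$.
\end{lemma}
\begin{proof}
Write $\nu\preceq\mu$ if the two nodes have the same tgd, $\vec{s}_\nu\mapsto\vec{s}_\mu$ is a well-defined map $g$, and every set of at most $c$ atoms of $\A_\nu$ in $\sig(\T)$ has a homomorphism to $\A_\mu$ that agrees with $g$. Nodes of the same type are related in this way. It suffices to show that, if $\nu\preceq\mu$ and $\nu'=(\tau,\vec{t})$ is a child of $\nu$, then $\mu'=(\tau,g(\vec{t}))$ is a child of $\mu$ and $\nu'\preceq\mu'$. Both maps can then be extended down the subtree.

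By Lemma~\ref{restart}~(\emph{i}), the body of $\tau$ at $\vec{t}$ is entailed by $\T$ and $\A_\nu$, and hence by $\T$ and at most $c$ atoms of $\A_\nu$. Mapping these atoms to $\A_\mu$, we see that the body holds in $\C$ at $g(\vec{t})$. So $\mu'$ is a node. Its frontier consists of terms of $\mu$ and includes a null created by $\mu$. Thus, $\mu$ is its parent.

The map $g'\colon\vec{s}_{\nu'}\mapsto\vec{s}_{\mu'}$ is well defined and agrees with $g$ on $\vec{t}$. Let $\B\subseteq\A_{\nu'}=\A_\nu\cup H_{\nu'}$ consist of at most $c$ atoms in $\sig(\T)$. Map $\B\cap\A_\nu$ to $\A_\mu$ in agreement with $g$, and map the rest of $\B$ by $g'$. The only terms of $\nu'$ that occur in $\A_\nu$ are those in $\vec{t}$. So the two maps combine into a homomorphism $\B\to\A_{\mu'}$ that agrees with $g'$.
\end{proof}

\begin{theorem}\label{two}
Let $\T$ be a fixed forest-like FO-rewritable ontology. Then, for every CQ $\q$ of size $n$, we have $\delta(\T,\q)=O(n)$, and $(\T,\q)$ has a PE-rewriting of size $O(kn\log^2n)$.
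\end{theorem}
\begin{proof}
By Corollary~\ref{general}, it is enough to prove the first claim. Suppose $\T,\A\models\q(\vec{a})$. Call a finite set $Y$ of nodes \emph{sufficient} if there is a map $h$ from the variables of $\q$ to the terms of $\A_Y$ such that $h(\vec{x})=\vec{a}$ and each atom of $h(\q)$ is entailed by $\T$ and $\A_Y$. There is a sufficient set of size at most $cn$. Indeed, take a homomorphism $h\colon\q(\vec{a})\to\C$ and a finite closed set $X_0$ such that $\A_{X_0}$ contains its values. By Lemma~\ref{restart}~(\emph{i}), each atom of $h(\q)$ follows from at most $c$ atoms of $\A_{X_0}$.

Among the sufficient sets of size $\le cn$, choose a set $Y$ whose closure $X$ is as small as possible. By Lemma~\ref{restart}~(\emph{ii}), it remains to show that $|X|=O(n)$. Mark the nodes of $Y$ and the nodes with at least two children in $X$. All leaves of $X$ are in $Y$, and so at most $2|Y|$ nodes are marked. The unmarked nodes form at most $2|Y|$ paths, on which every node has exactly one child in $X$. Let $\nu_1,\nu_2,\dots$ be such a path, listed from parent to child.

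If the path is longer than a constant depending only on $\T$, then there are $i<j$ such that $\nu_i$ and $\nu_j$ have the same type and every frontier term of $\nu_1$ occupies the same positions in $\vec{s}_{\nu_i}$ as in $\vec{s}_{\nu_j}$. Apply Lemma~\ref{regular} with $\nu=\nu_j$ and $\mu=\nu_i$. Let $Y_1$ be the part of $Y$ in the subtree of $\nu_j$, and let $Y_0=Y\setminus Y_1$. Then $Y_0$ is disjoint from the subtree of $\nu_1$. By $(*)$, a term that occurs both in a node of $Y_1$ and in $\A_{Y_0}$ belongs to the frontiers of $\nu_1$ and $\nu_j$, and so is fixed by $g$.

Consequently, $g$ on the terms of $Y_1$ and the identity on $\A_{Y_0}$ combine into a homomorphism $\A_Y\to\A_{Y'}$ that fixes $\ind(\A)$, where $Y'=Y_0\cup\{\lambda^*\mid\lambda\in Y_1\}$. So $Y'$ is sufficient and $|Y'|\le|Y|$. Every node in the closure of $Y'$ is either a node of $X$ outside the subtree of $\nu_i$ or the image of a node of $X$ in the subtree of $\nu_j$. This closure therefore has at most $|X|-(j-i)$ elements, contrary to the choice of $Y$.
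\end{proof}


\section{Rewritings over Ontologies of Arity 3}\label{sec:three}

We show that Theorem~\ref{two} fails as soon as ternary predicates and existential tgds with two frontier variables are allowed.

A \emph{two-stack machine} $\mathcal{M}$ has disjoint finite sets of states and symbols, and at most one \emph{instruction} for each pair $(p,a)$ of a state and a symbol. The instruction specifies a state $p'$, two words $u$, $v$, and whether to swap the stacks. A \emph{configuration} is a triple $(p,w_1,w_2)$ of a state and two finite words; its \emph{length} is $|w_1|+|w_2|$. The instruction takes $(p,aw_1,w_2)$ to $(p',uw_1,vw_2)$ or, if it swaps, to $(p',vw_2,uw_1)$. The machine is \emph{uniformly halting} if it has no infinite run from any configuration.

\begin{lemma}\label{machine}
For every computable $G\colon\mathbb{N}\to\mathbb{N}$, there are a uniformly halting two-stack machine and configurations $\kappa_n$ of length $O(n)$ such that the run from $\kappa_n$ reaches a configuration of length at least $G(n)$.
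\end{lemma}
\begin{proof}
Davis~\cite{Davis56} proved that every total computable function is computed, in unary notation, by a Turing machine that halts from every configuration with finitely many nonblank cells. We simulate such a machine for $G$ in the usual way. The first stack holds the scanned cell and the cells on one side of it, the second stack holds the other side, and the state records which side is which. A symbol $\#$ marks the end of each stack; when popped, it is read as a blank and pushed back. Every two-stack configuration, with its stacks cut at the topmost $\#$ (if any), describes a finite configuration of the Turing machine, and every move simulates one step. So there is no infinite run. We take for $\kappa_n$ the initial configuration on input $n$.
\end{proof}

We regard the states and symbols of $\mathcal{M}$ as binary predicates. For a word $u=a_1\dots a_l$, let $u(y,y')$ abbreviate the conjunction $a_1(y,z_1)\land\dots\land a_l(z_{l-1},y')$ with fresh $z_i$. If $u$ is empty, the conjunction is omitted and $y$ is replaced by $y'$. For each instruction $\iota$, with $p$, $a$, $p'$, $u$, $v$ as above, take a ternary predicate $H_\iota$ and set
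\begin{equation*}
\beta_\iota\ =\ p'(y_1,y_2)\land u(y_1,x_1)\land v(y_2,x_2),
\end{equation*}
with $p'(y_2,y_1)$ in place of $p'(y_1,y_2)$ if $\iota$ swaps. Let $\sigma$ be the set of all these predicates. The ontology $\T_{\mathcal{M}}$ consists of the single-head tgds
\begin{gather}
\beta_\iota\to\exists z\,H_\iota(z,x_1,x_2),\label{m1}\\
H_\iota(z,x_1,x_2)\to a(z,x_1),\qquad H_\iota(z,x_1,x_2)\to p(z,x_2),\label{m2}\\
S(\vec{x})\to\exists z\,B(z,x),\qquad\text{for all $S\in\sigma$, $x\in\vec{x}$ and binary $B\in\sigma$}.\label{m3}
\end{gather}
Tgds~\eqref{m1} and~\eqref{m2} run $\mathcal{M}$ backwards, and so rewriting runs it forwards. Tgds~\eqref{m3} stop the rewriting process from guessing the contents of a stack that the query leaves unspecified. Rules of this kind are used for a similar purpose in~\cite{OMCR22}.

\begin{lemma}\label{fus}
If $\mathcal{M}$ is uniformly halting, then $\T_{\mathcal{M}}$ is FO-rewritable.
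\end{lemma}
\begin{proof}
We verify condition (\emph{c}) of Lemma~\ref{bounded} for an arbitrary CQ $\q$. Atoms of $\q$ with predicates outside $\sigma$ can only be matched in the data, and so their variables can be treated as answer variables of the rest of $\q$. We may thus assume that $\q$ and the data are in the signature $\sigma$. Let $\T'$ consist of the sentences
\begin{equation*}
\beta_\iota\to\exists z\,\bigl(H_\iota(z,x_1,x_2)\land a(z,x_1)\land p(z,x_2)\bigr)\qquad\text{and}\qquad\forall x\,\exists z\,B(z,x),
\end{equation*}
for all instructions $\iota$ and binary $B\in\sigma$. In derivations and in the chase, a sentence of the second kind can be applied to any existing term. Let $\A^+$ be the closure of $\A$ under~\eqref{m2}. The chase of $\A^+$ with $\T'$ is a model of $\T_{\mathcal{M}}$. Conversely, any model of $\T_{\mathcal{M}}$ and $\A$, restricted to the elements occurring in atoms, is a model of $\T'$ and $\A^+$. So $\T_{\mathcal{M}},\A\models\q(\vec{a})$ iff $\T',\A^+\models\q(\vec{a})$.

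A \emph{pattern} is a CQ in $\sigma$ in which answer variables may repeat and variables need not occur in atoms. Suppose a quantified variable $z$ of a pattern occurs in some atom, and only ever as the first argument. We allow the following \emph{steps}, each of which ends by deleting $z$ and the atoms containing it.
\begin{itemize}\itemsep=0pt
\item[(S1)] If these atoms all have the same binary predicate, identify their second arguments.
\item[(S2)] Otherwise, if their predicates are among $H_\iota$, $a$, $p$, for the instruction $\iota$ of some pair $(p,a)$, add a copy of $\beta_\iota$ with fresh variables. Identify the arguments other than $z$ in each of these atoms with $x_1$ or $x_2$, as prescribed by $H_\iota(z,x_1,x_2)$, $a(z,x_1)$ and $p(z,x_2)$.
\end{itemize}

\noindent\emph{Claim 1\textup{:} $\T',\A^+\models\q(\vec{a})$ iff $\A^+\models\pq(\vec{a})$ for some pattern $\pq$ reachable from $\q$ by steps.}

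Under $\T'$, the result of a step implies the pattern to which it was applied. This proves one direction. For the other, consider a derivation from $\A^+$ and a homomorphism $h$ from a pattern to its result, sending the answer variables to $\vec{a}$. We argue by induction on the length of the derivation and then on the number of variables sent to the null $t$ created last. If the length is 0, there is nothing to prove. Quantified variables that occur in no atom may be sent to individuals. The atoms containing $t$ are precisely those added by the last application. They have distinct predicates and contain $t$ only as the first argument. If no variable is sent to $t$, we drop the last application. If $h(z)=t$, then either (S1) applies to $z$, or the last application uses some $\beta_\iota$ and (S2) applies with this $\iota$. In the latter case, extend $h$ by the match of $\beta_\iota$ in that application. The step only identifies variables with equal images. We thus obtain a homomorphism from the new pattern that sends fewer variables to $t$.

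\smallskip
\noindent\emph{Claim 2\textup{:} there is no infinite sequence of steps.}

Suppose there is one. No step adds ternary atoms, and so from some point on $z$ never occurs in them. After that, $z$ occurs in both an $a$-atom and a $p$-atom in every step (S2). So the number of state atoms cannot increase, and it eventually becomes constant. From that moment on, (S1) deletes only symbol atoms, while (S2) replaces exactly one state atom by another.

Call the variables present at that moment \emph{old}. In (S2), the variables $x_1$ and $x_2$ are always identified with existing ones; call the other variables of the added $\beta_\iota$ \emph{new}. The following properties are invariant:
\begin{itemize}\itemsep=0pt
\item[--] a symbol atom with an old first argument has an old second argument;
\item[--] a new variable is the first argument of exactly one symbol atom, and following such atoms from it leads to an old variable.
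\end{itemize}
Indeed, the symbol atoms added by a step form paths of new variables that end in existing ones. Two existing variables are identified only if $z$ is the first argument of several symbol atoms, in which case $z$ and the identified variables are old. Finally, no other variable loses an outgoing atom, as $z$ is never a second argument.

A step with an old $z$ decreases the number of old variables. So eventually all steps have a new $z$ and identify no two existing variables. Let $w(y)$ be the word read along the symbol atoms from $y$ to the first old variable; it is empty if $y$ is old. Associate with each state atom $p(y_1,y_2)$ the configuration $(p,w(y_1),w(y_2))$. The remaining steps do not change $w(y)$ for any variable $y$ they keep. Thus, (S2) advances one of the associated configurations by a move of $\mathcal{M}$ and leaves the others unchanged, while (S1) changes none of them. As $\mathcal{M}$ is uniformly halting, (S2) occurs only finitely often. But (S1) decreases the number of variables, which is a contradiction.

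\smallskip
Only finitely many steps apply to any pattern. By Claim~2 and K\H{o}nig's lemma, finitely many patterns are reachable from $\q$. A match of one of them in $\A^+$ lies in $\B^+$, for some $\B\subseteq\A$ of bounded size. Condition (\emph{c}) now follows from Claim~1.
\end{proof}

\begin{theorem}\label{three}
For every computable $F\colon\mathbb{N}\to\mathbb{N}$, there are an FO-rewritable ontology $\T$ of single-head tgds of arity at most~$3$ and path-shaped CQs $\q_n(x_1,x_2)$ of size $O(n)$ such that all FO-, PE- and NDL-rewritings of $(\T,\q_n)$ have size greater than $F(n)$. This holds even if the rewritings only have to be correct over data in $\sig(\T)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{machine} to $G(n)=3\cdot7^{F(n)}$ and let $\T=\T_{\mathcal{M}}$, which is FO-rewritable by Lemma~\ref{fus}. For a configuration $\kappa=(p,w_1,w_2)$, let $\q_\kappa(x_1,x_2)$ be the path-shaped CQ with the atoms
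\begin{equation*}
p(y_1,y_2)\land w_1(y_1,x_1)\land w_2(y_2,x_2).
\end{equation*}
If $\kappa$ moves to $\kappa'$, then tgds~\eqref{m1} and~\eqref{m2} derive $\q_\kappa(x_1,x_2)$ from $\q_{\kappa'}(x_1,x_2)$, or from $\q_{\kappa'}(x_2,x_1)$ if the move swaps. Set $\q_n=\q_{\kappa_n}$, and let $\kappa$ be a configuration of length at least $G(n)$ reachable from $\kappa_n$.

Let $\A$ consist of two disjoint copies of the path $\q_\kappa$. We can name the ends of the first copy $a_1$ and $a_2$ in such a way that $\T,\A\models\q_n(a_1,a_2)$. Let $a_2'$ be the counterpart of $a_2$ in the second copy. All tgds of $\T$ have connected bodies and nonempty frontiers, and so the chase does not connect the two copies. Hence $\T,\A\not\models\q_n(a_1,a_2')$.

The neighbourhoods of radius $7^{F(n)}$ of the pairs $(a_1,a_2)$ and $(a_1,a_2')$ in $\A$ are isomorphic. By Gaifman's theorem~\cite{Gaifman82}, a formula of quantifier rank $r$ cannot distinguish two tuples of a structure that have isomorphic neighbourhoods of radius $7^r$. So every FO-rewriting has quantifier rank greater than $F(n)$. The same bound applies to the size of NDL-rewritings, since a nonrecursive program of size $r$ unfolds into a formula of quantifier rank at most $r$.
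\end{proof}

It follows that no effective syntax covers all FO-rewritable sets of tgds, even with the help of auxiliary predicates. Zhang et al.~\cite{ZZYFJ20} proved a result of this kind for abstractly defined ontology languages. Here the missing ontology is itself a set of tgds that is FO-rewritable over its whole signature.

\begin{corollary}
For every recursively enumerable class $\mathcal{L}$ of FO-rewritable ontologies, there is an FO-rewritable ontology $\T$ of arity at most~$3$ such that no member of $\mathcal{L}$ gives the same certain answers as $\T$ for all CQs and data instances in $\sig(\T)$.
\end{corollary}
\begin{proof}
There is an algorithm that, given an FO-rewritable ontology and a CQ, computes a rewriting in the form of a union of CQs~\cite{KLMT15}. Let $F(n)$ be the maximal size of its output on the first $n$ members of $\mathcal{L}$ and the CQs of size at most $n^2$, of which there are finitely many up to renaming variables and predicates outside the ontology. Then $F$ is computable. Take $\T$ and $\q_n$ from Theorem~\ref{three}. If a member of $\mathcal{L}$ agreed with $\T$ then, for all large $n$, the OMQ $(\T,\q_n)$ would have a rewriting of size at most $F(n)$ over data in $\sig(\T)$.
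\end{proof}


\section{Conclusions}

The size of rewritings in \OWLQL{} is governed by the primitive evaluation function, and any superpolynomial blowup is due to the number of predicates in the ontology. Once the ontology is fixed, polynomial-size PE-rewritings always exist. The same is true of every FO-rewritable ontology that is frontier-guarded or consists of single-head tgds of arity~2. From arity~3 on, FO-rewritability alone implies no computable bound common to all ontologies.

We leave three questions open. (\emph{i}) Do Boolean CQs over a fixed \OWLQL{} ontology have polynomial-size PE-rewritings without equality? (\emph{ii}) Can the factors $k$ and $\log^2n$ in Theorem~\ref{two} be removed? (\emph{iii}) For which fixed ontologies of infinite depth do tree-shaped CQs have rewritings that are both short and evaluable in polynomial time?


\end{document}
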